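\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}
\newcommand{\id}{{\bf 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\va}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\lm}{\lambda}
\newcommand{\cE}{{\cal E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\st}[1]{\par\medskip{\bf #1.}}
\newcommand{\pf}{\par\smallskip PROOF. }

\begin{document}

\centerline{\bf The structure of metrically and extremely}
\centerline{\bf projective normed modules}

\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract}

\medskip
Helemskii proved that the metrically projective normed spaces are the spaces $l_1^0(M)$. We extend this classification to modules over an arbitrary unital normed algebra $A$: the metrically projective ones are the $l_1$-sums of left ideals $Ap$ generated by idempotents of norm one.

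Over a unital Banach algebra we also classify the extremely projective modules. In the complete case they are the $l_1$-sums of modules whose identity map has $A$-nuclear norm one; over a $C^*$-algebra these summands are described by traces. In the non-complete case they are the modules at Banach--Mazur distance one from the corresponding algebraic sums. Distance one cannot be replaced by isometry even for normed spaces, which settles a question of Helemskii. The proofs rest on a theorem about almost idempotent stochastic matrices. It also shows that the range of a projection of norm $1+\e$ in real or complex $l_1(N)$ is, for small $\e$, within distance $1+2\e+O(\e^2)$ of some $l_1(M)$.

\section{Introduction}

A projective module is a retract of a free one, but this fact alone does not tell us what the module looks like. For the two kinds of projectivity that depend on the exact value of the norm, we find all the retracts. We first fix the terminology, which follows~\cite{hel}.

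The scalars are real or complex, and $A$ is a unital normed algebra with $\|1\|=1$ and $\|ab\|\le\|a\|\|b\|$. Modules are left, unital and normed, with $\|ax\|\le\|a\|\|x\|$. Morphisms are bounded module maps. We write $\bigoplus_1^0$ for the algebraic direct sum with the $l_1$-norm, and $\bigoplus_1$ for its completion. The sums of copies of $A$ indexed by a set $N$ are the {\it free} modules $l_1^0(N,A)$ and $l_1(N,A)$; their standard generators are denoted by $\de_i$. The norm of a morphism defined on an $l_1$-sum is the supremum of its norms on the summands. The Banach--Mazur distance $\dist(X,Y)$ is the infimum of $\|T\|\|T^{-1}\|$ over module isomorphisms $T:X\to Y$, with $\dist(0,0):=1$.

A morphism is {\it coisometric} if it maps the open unit ball onto the open unit ball, and {\it strictly coisometric} if it does so for the closed balls.

\st{Definition 1.1} Consider morphisms $\tau:Y\to X$ and $\va:P\to X$, and the equation $\tau\psi=\va$ for a morphism $\psi:P\to Y$. The module $P$ is {\it metrically projective} if there is a solution with $\|\psi\|=\|\va\|$ whenever $\tau$ is strictly coisometric. It is {\it extremely projective} if there are solutions with norms arbitrarily close to $\|\va\|$ whenever $\tau$ is coisometric.

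\medskip
When we speak of a projective {\it normed} module, $X$ and $Y$ are arbitrary. When we speak of a projective {\it Banach} module, all of $A,P,X,Y$ are complete.

For spaces, that is, for modules over the scalar field, the following is known. The extremely projective Banach spaces are the spaces $l_1(M)$, by Grothendieck~\cite{gro}. The metrically projective normed spaces are the spaces $l_1^0(M)$, by Helemskii~\cite[Thm.~3.5]{hel}. The isomorphic counterparts are due to K\"othe~\cite{koe} and Gr{\o}nb{\ae}k~\cite{grb}. Helemskii asked whether every extremely projective normed space is isometric to some $l_1^0(M)$ and, more generally, which dense subspaces of $l_1(M)$ are extremely projective; see~\cite[Remark~3.6]{hel} and~\cite[Section~2]{seq}. For general algebras, \cite{hel} characterizes projective modules as retracts or near-retracts of free ones. Nemesh~\cite[\S2.1.2]{nem} studies the metric projectivity of ideals and cyclic modules; in particular, he notes that $Ap$ is metrically projective when $p$ is an idempotent of norm one. We know of no earlier description of all such modules over a general algebra.

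\bigskip
Our first aim is to free Helemskii's theorem from any restriction on the algebra. We prove (Theorem 3.2) that {\it over every $A$ the metrically projective normed modules are, up to isometric isomorphism, exactly the sums}
$$
{\bigoplus}_1^0\{Ap_\al;\ \al\in M\},\qquad p_\al^2=p_\al,\quad\|p_\al\|=1,
$$
and that the same holds for Banach modules with completed sums.

The second aim is to do the same for Grothendieck's theorem. Here the ideals $Ap$ do not suffice, and we need a wider class of summands.

\st{Definition 1.2} For a Banach module $L$ let $\nu(L)\in[0,\infty]$ be the infimum of $\sum_k\|g_k\|\|y_k\|$ over all finite families of morphisms $g_k:L\to A$ and vectors $y_k\in L$ such that $x=\sum_kg_k(x)y_k$ for all $x\in L$. We call $L$ a {\it line module} if $\nu(L)=1$.

\medskip
We prove (Theorem 5.3) that {\it the extremely projective Banach modules are exactly the $l_1$-sums of line modules, and the decomposition is unique}. Over a $C^*$-algebra the line modules are the non-zero finitely generated Hilbert modules of dimension at most one with respect to every tracial state (Theorem 5.4). Over $C(X)$ they come from line bundles, whence the name. The Hopf bundle gives an extremely projective Banach module which is not even algebraically isomorphic to a metrically projective one.

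The third aim is to answer Helemskii's questions. We prove (Theorem 6.4) that {\it a normed module over a Banach algebra is extremely projective if and only if it is at distance one from a non-completed $l_1$-sum of line modules}. For a space $E$ this means $\dist(E,l_1^0(M))=1$. Every dense subspace of $l_1$ of countable dimension has this property, and so the isometric question has a negative answer.

\bigskip
The results on extreme projectivity come from a stability theorem whose constants depend on neither the algebra nor the module (Theorem 4.2). Its prototype, for finite-dimensional spaces and in dual form, is Zippin's theorem~\cite{zip} that a space $V$ with projection constant at most $1+\e$ is close to $l_\infty^{\dim V}$. Der\c{e}gowska and Lewandowska~\cite{dl} recently obtained the bound $1+22\e/(1-21\e)$ for this distance, for real $V$ and $\e<1/21$. The scalar case of our theorem leads to the bound $1+2\e+O(\e^2)$ for complemented subspaces of $l_1(N)$, real or complex and of any dimension (Corollary 4.3), although on a much shorter interval of $\e$.

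\bigskip
In Section 2 we attach a stochastic matrix to a projective module and prove the theorem on such matrices that underlies the rest. Section 3 treats metric projectivity, and Section 4 stability. Extremely projective Banach modules are the subject of Section 5, and their non-complete relatives that of Section 6. Quantum modules are not considered.

\section{Dual bases and almost idempotent stochastic matrices}

\st{Definition 2.1} Let $\lm\ge1$. A {\it $\lm$-basis} of a module $P$ is a family $(x_i,f_i)_{i\in N}$ of unit vectors $x_i\in P$ and morphisms $f_i:P\to A$ such that
$$
x=\sum_if_i(x)x_i,\qquad\sum_i\|f_i(x)\|\le\lm\|x\|\qquad(x\in P).
$$
It is {\it point-finite} if, for each $x$, only finitely many $f_i(x)$ are non-zero.

\medskip
As with dual bases in algebra, no independence is required. The next statement is a form of~\cite[Cor.~2.19 and~6.13(i)]{hel}.

\st{Proposition 2.2} {\it A Banach module is metrically projective if and only if it has a $1$-basis. It is extremely projective if and only if it has a $\lm$-basis for each $\lm>1$. The same holds for normed modules and point-finite bases.}

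\pf Index the unit sphere of $P$ as $(x_i)_{i\in N}$. The morphism $\de_i\mapsto x_i$ from the appropriate free module onto $P$ is coisometric and strictly coisometric. The coordinates of a lifting of $\id_P$ are the required $f_i$. Conversely, given $\tau$ and $\va$, choose $y_i$ with $\tau y_i=\va x_i$ and $\|y_i\|\le\|\va\|+\gamma$. Here $\gamma=0$ in the metric case, and $\gamma>0$ is arbitrary in the extreme case. Then $\psi(x):=\sum_if_i(x)y_i$ is a lifting of norm at most $\lm(\|\va\|+\gamma)$. $\Box$

\medskip
Some immediate facts will be used without reference. The union of $\lm$-bases of the summands is a $\lm$-basis of an $l_1$-sum. An isomorphism $T$ carries a $\lm$-basis, after normalization, to a $\lm\|T\|\|T^{-1}\|$-basis. If $A$ is complete, a $\lm$-basis of $P$ extends by continuity to one of the completion $\overline P$. Finally, if $\nu(L)<\lm$, then $L$ has a finite $\lm$-basis.

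A matrix $K=(K_{ij})_{i,j\in N}$ is {\it stochastic} if each row $K_i$ is a probability distribution on $N$. The set $N\ne\emptyset$ is arbitrary. We put $d(i,j):=\frac12\sum_k|K_{ik}-K_{jk}|$.

\st{Definition 2.3} A stochastic matrix $K$ is {\it $\eta$-idempotent} if for all $i$ we have $\frac12\sum_k|(K^2)_{ik}-K_{ik}|\le\eta$.

\medskip
The left-hand side is the mass of the positive part of the $i$-th row of $K^2-K$, and also of its negative part.

\st{Proposition 2.4} {\it Let $(x_i,f_i)_{i\in N}$ be a $\lm$-basis of a non-zero module. Then
$$
K_{ij}:=\|f_j(x_i)\|\Big/\sum_k\|f_k(x_i)\|
$$
is a $(\lm-1)$-idempotent stochastic matrix, and $K_{ij}\le\|f_j(x_i)\|\le\lm K_{ij}$.}

\pf The denominator lies in $[1,\lm]$, which gives the last assertion. From $f_k(x_i)=\sum_jf_j(x_i)f_k(x_j)$ we get $K_{ik}\le\lm(K^2)_{ik}$. So the negative part of a row of $K^2-K$ has mass at most $1-1/\lm\le\lm-1$. $\Box$

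\medskip
For a function $\phi$ on $N\times N$ write ${\bf E}_i\phi(j,k):=\sum_{j,k}K_{ij}K_{jk}\phi(j,k)$. The key estimate says that two consecutive states of the Markov chain usually have nearly the same row.

\st{Proposition 2.5} {\it If $K$ is $\eta$-idempotent and $0\le\eta\le1/200$, then ${\bf E}_i\,d(j,k)\le51\eta$ for all $i$.}

\pf Only countably many states can be reached from a given one, so we may assume that $N$ is countable.

Call a {\it field} a measurable function $F:N\times\Omega\to[-1,1]$, where $\Omega$ is a finite measure space that may depend on $F$. We regard $F(j)$ as an element of $L_1(\Omega)$ or $L_2(\Omega)$, and define the field $KF$ by $KF(j):=\sum_kK_{jk}F(k)$. Set
$$
\|F\|:=\sup_j\|F(j)\|_1,\qquad\cE(F):=\sup_i{\bf E}_i\|F(j)-F(k)\|_1,
$$
$$
w(F):=\int_\Omega\big(\sup_jF(j,\omega)-\inf_jF(j,\omega)\big)\,d\omega.
$$
Then $\cE(F)\le w(F)$, and $K$ increases neither $\|\cdot\|$ nor $w$. For two fields on the same space the triangle inequality gives
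$$
|\cE(F_1)-\cE(F_2)|\le2\sup_i\sum_jK_{ij}\|F_1(j)-F_2(j)\|_1,\eqno(2.1)
$$
because each row of $K^2$ is an average of rows of $K$. Also
$$
\|K^2F-KF\|\le2\eta\|F\|,\quad\mbox{and so}\quad\cE(K^2F)\ge\cE(KF)-4\eta\|F\|.\eqno(2.2)
$$

\st{Lemma} {\it For every field $F$ there is a field $F'$ such that}
$$
w(F')\le\tfrac12w(F),\qquad\|F'\|\le\cE(KF),\qquad\cE(KF')\ge\cE(KF)-34\eta\|F\|.
$$

Put $m:=\|F\|$ and $G:=KF$. We first pass to level sets. On $\Omega\times[-1,1]$, with Lebesgue measure on the second factor, let $S(j;\omega,s)$ be $1$ if $s$ lies strictly between $0$ and $G(j,\omega)$, and $0$ otherwise. Then
$$
\|S\|\le m,\qquad w(S)\le w(F),\qquad\|S(j)-S(k)\|_1=\|G(j)-G(k)\|_1.
$$
The field $H:=KS$ has values in $[0,1]$, and $KG=\int H\operatorname{sgn}(s)\,ds$. Hence, by (2.2),
$$
\cE(H)\ge\cE(KG)\ge\cE(G)-4\eta m.\eqno(2.3)
$$
Expanding the square, we find that ${\bf E}_i\|H(j)-H(k)\|_2^2$ equals
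$$
\sum_k(K^2-K)_{ik}\|H(k)\|_2^2+2\sum_jK_{ij}\sum_l(K-K^2)_{jl}\langle H(j),S(l)\rangle.
$$
The numbers $\|H(k)\|_2^2$ and $\langle H(j),S(l)\rangle$ all lie in $[0,m]$. Therefore
$$
{\bf E}_i\|H(j)-H(k)\|_2^2\le3\eta m.\eqno(2.4)
$$

Next we wrap the interval $[0,1]$ around a circle. Give $[0,2\pi]$ the uniform probability measure, and for $\theta$ in it let
$$
u_\theta(a):=\tfrac14\big(\cos(2\pi a-\theta)-\cos\theta\big).
$$
The means over $\theta$ of $|u_\theta(a)-u_\theta(b)|$, $|u_\theta'(a)|$ and $|u_\theta''(a)|$ are $\pi^{-1}|\sin\pi(a-b)|$, $1$ and $2\pi$, respectively. We also have $u_\theta(0)=0$ and
$$
t-t^2\le\pi^{-1}\sin\pi t\le\min(t,1-t)\qquad(0\le t\le1).\eqno(2.5)
$$
Define $U(j;\omega,s,\theta):=u_\theta(H(j;\omega,s))$ and $F':=KU$.

If $S(\cdot\,;\omega,s)$ is constant, so is $U(\cdot\,;\omega,s,\theta)$. Otherwise the former has oscillation $1$ and the latter at most $1/2$. Thus $w(F')\le w(U)\le w(S)/2$, which gives the first inequality of the lemma.

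The right half of (2.5) gives $\|U\|\le m$. As $S$ takes only the values $0$ and $1$, it also gives
$$
\|U(j)\|_1\le\|H(j)-S(j)\|_1\le\sum_kK_{jk}\|G(k)-G(j)\|_1.
$$
Averaging over $j$ with the weights $K_{ij}$, we get the second inequality.

The left half of (2.5), together with (2.4), gives $\cE(U)\ge\cE(H)-3\eta m$. Taylor's formula for $u_\theta$ at $H(j;\omega,s)$, with the integral remainder, gives
$$
\|KU(j)-U(j)\|_1\le\|KH(j)-H(j)\|_1+\pi\sum_kK_{jk}\|H(k)-H(j)\|_2^2.
$$
By (2.1), (2.2) and (2.4) we obtain $\cE(KU)\ge\cE(U)-(4+6\pi)\eta m$. Finally, $\cE(KF')\ge\cE(KU)-4\eta m$ by (2.2). With (2.3), the total loss is $(15+6\pi)\eta m\le34\eta m$. The lemma is proved.

\st{The end of the proof} Call $F$ {\it bad} if $\cE(KF)>102\eta\|F\|$. For a bad $F$ the lemma yields
$$
\cE(KF')>\tfrac23\cE(KF)\ge\tfrac23\|F'\|\ge102\eta\|F'\|,
$$
so $F'$ is bad too. After $n$ steps we get
$$
(2/3)^n\cE(KF)\le\cE(KF^{(n)})\le w(F^{(n)})\le2^{-n}w(F).
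$$
Since $\cE(KF)>0$, this fails for large $n$. Thus no field is bad.

Now take for $\Omega$ a finite subset of $N$ with counting measure, and let $F(j,\omega)$ be $1$ if $j=\omega$ and $0$ otherwise. Then $\|F\|\le1$ and $KF(j,\omega)=K_{j\omega}$, so ${\bf E}_i\sum_{\omega\in\Omega}|K_{j\omega}-K_{k\omega}|\le102\eta$. Let $\Omega$ increase to $N$. $\Box$

\medskip
We can now cut the matrix into blocks, each dominated by a single row.

\st{Theorem 2.6} {\it Let $K$ be $\eta$-idempotent, $0\le\eta\le1/2000$. Then there are pairwise disjoint sets $C_\al\subseteq N$ and points $j_\al\in C_\al$ with the following property. Put $B_{jk}:=\min(K_{jk},K_{j_\al k})$ if $j,k\in C_\al$ for some $\al$, and $B_{jk}:=0$ otherwise. Then, for all $i$,}
$$
\sum_jK_{ij}\sum_k(K_{jk}-B_{jk})\le1100\eta.\eqno(2.6)
$$

\pf Put $\Delta:=51\eta$, $r(j):=\sum_kK_{jk}d(j,k)$ and $R:=\{j:r(j)<1/9\}$. By Proposition 2.5, $\sum_jK_{ij}r(j)\le\Delta$, and hence $K_i(N\setminus R)\le9\Delta$, for all $i$.

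Multiply the inequality $d(j,l)\le d(j,k)+d(l,k)$ by $\min(K_{jk},K_{lk})$ and sum over $k$. This gives
$$
d(j,l)(1-d(j,l))\le r(j)+r(l).
$$
So for $j,l\in R$ either $d(j,l)<1/3$ or $d(j,l)>2/3$. Consequently $d(j,l)<1/3$ is an equivalence relation on $R$; let $C_\al$ be its classes. For $j,l\in C_\al$ we have
$$
d(j,l)\le\tfrac32(r(j)+r(l)),\qquad K_j(N\setminus C_\al)\le9\Delta+\tfrac32r(j)<\tfrac12.
$$
Since $K_j(C_\al)>1/2$ and $\sum_kK_{jk}r(k)\le\Delta$, there is $j_\al\in C_\al$ with $r(j_\al)\le2\Delta$. For $j\in C_\al$ it follows that
$$
\sum_k(K_{jk}-B_{jk})\le d(j,j_\al)+K_j(N\setminus C_\al)\le3r(j)+12\Delta.
$$
For $j\notin R$ the same sum equals $1\le9r(j)$. So the left side of (2.6) is at most $21\Delta\le1100\eta$. $\Box$

\st{Remark 2.7} For $\eta=0$ this is the classical description of idempotent stochastic matrices, going back to Doob~\cite{doob} and Blackwell~\cite{bla}. For finite $N$ a closely related result is the commutative case of Kitaev's approximate factorization of almost idempotent quantum channels~\cite{kit}, whose error is also linear and independent of the dimension. We need infinite $N$, and the argument above is different.

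\section{Metrically projective modules are $l_1$-sums of ideals $Ap$}

We need one well known fact, usually attributed to Kakutani.

\st{Proposition 3.1} {\it If $T,T'$ are contractions on a normed space, $0<t<1$ and $tT+(1-t)T'=\id$, then $T=\id$.}

\pf Every extreme point $f$ of the dual unit ball satisfies $fT=f$. By the Krein--Milman theorem, such functionals separate points. $\Box$

\st{Theorem 3.2} {\it A normed module over a unital normed algebra $A$ is metrically projective if and only if it is isometrically isomorphic to $\bigoplus_1^0\{Ap_\al;\al\in M\}$ for some family of idempotents $p_\al\in A$ of norm one. For Banach modules over a Banach algebra the same is true with $\bigoplus_1$ in place of $\bigoplus_1^0$.}

\pf The vector $p$ and the inclusion $Ap\to A$ form a one-element $1$-basis of $Ap$. So the indicated sums are metrically projective by Proposition 2.2.

Conversely, let $(x_i,f_i)_{i\in N}$ be a $1$-basis of $P\ne0$, point-finite in the non-complete case. Discard the indices with $f_i=0$. By Proposition 2.4 the matrix $K_{ij}=\|f_j(x_i)\|$ is $0$-idempotent. It has no zero column, since a morphism that vanishes on all $x_i$ is zero. Therefore (2.6) forces $B=K$. This means that the sets $C_\al$ cover $N$, and that the rows indexed by $C_\al$ coincide and are supported in $C_\al$. In other words, there are $\pi_k>0$ with $\sum_{k\in C_\al}\pi_k=1$ such that
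$$
\|f_k(x_j)\|=\begin{cases}\pi_k&\mbox{if $j$ and $k$ lie in the same class,}\\0&\mbox{otherwise.}\end{cases}\eqno(3.1)
$$

Put $e_\al x:=\sum_{k\in C_\al}f_k(x)x_k$. By (3.1), $e_\al x_j$ is $x_j$ for $j\in C_\al$ and $0$ for other $j$. So the $e_\al$ are idempotent morphisms, and $e_\al e_\beta=0$ for $\al\ne\beta$. Moreover, $x=\sum_\al e_\al x$ and $\sum_\al\|e_\al x\|\le\|x\|$, the sums being finite in the non-complete case. Thus $P$ is the $l_1$-sum, of the appropriate kind, of the modules $L_\al:=e_\al P$.

Fix $\al$. For $k\in C_\al$ and $x\in L_\al$ we have
$$
\|f_k(x)\|\le\sum_j\|f_j(x)\|\,\|f_k(x_j)\|\le\pi_k\|x\|.
$$
Hence $T_kx:=\pi_k^{-1}f_k(x)x_k$ is a contraction on $L_\al$, and $x=\sum_{k\in C_\al}\pi_kT_kx$. Fix $k\in C_\al$. Either $\pi_k=1$, or $(\id-\pi_kT_k)/(1-\pi_k)$ is a contraction and Proposition 3.1 applies. In both cases $T_k=\id$.

So the contractive morphism $g:=\pi_k^{-1}f_k:L_\al\to A$ satisfies $x=g(x)x_k$. It is therefore isometric, and $L_\al=Ax_k$. For $p_\al:=g(x_k)$ we get $\|p_\al\|=1$, $p_\al^2=g(p_\al x_k)=p_\al$ and $g(L_\al)=Ap_\al$. $\Box$

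\st{Corollary 3.3} {\it If $1$ is the only idempotent of norm one in $A$, then every metrically projective $A$-module is free.}

\medskip
For $A=\mathbb C$ this is~\cite[Prop.~3.2 and Thm.~3.5]{hel}. The corollary also covers $C(X)$ for connected compact $X$, and every normed algebra without zero divisors.

\section{Stability: modules with a $(1+\e)$-basis}

From now on $A$ is complete. We call a morphism {\it of finite rank} if it is a finite sum $\sum_kg_k(\cdot)y_k$, where the $g_k$ are morphisms into $A$. The number $\sum_k\|g_k\|\|y_k\|$ is the {\it cost} of such a representation; we use the same word for series.

\st{Proposition 4.1} {\it Let $T=\sum_{k=1}^\infty g_k(\cdot)y_k$ be an endomorphism of a Banach module $L$, represented with cost at most $c$. If $\|\id-T\|\le\theta<1$, then $\nu(L)\le c/(1-\theta)$.}

\pf The partial sums $T_n$ tend to $T$ in norm, so they are eventually invertible, with $\limsup\|T_n^{-1}\|\le1/(1-\theta)$. Now write $\id=\sum_{k\le n}g_k(\cdot)T_n^{-1}y_k$. $\Box$

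\st{Theorem 4.2} {\it There are absolute constants $\e_0>0$ and $C$ with the following property. If a Banach module $P$ has a $(1+\e)$-basis, $0<\e\le\e_0$, then there are non-zero Banach modules $L_\al$, $\al\in M$, such that}
$$
\nu(L_\al)\le1+C\e,\qquad\dist\Big(P,{\bigoplus}_1\{L_\al;\al\in M\}\Big)\le1+C\e.
$$

\pf Assume $P\ne0$ and put $\lm:=1+\e$. All constants in $O(\e)$ will be absolute, and $S\approx T$ means $\|S-T\|=O(\e)$. Let $(x_i,f_i)_{i\in N}$ be the basis, $K$ its matrix from Proposition 2.4, and $C_\al,j_\al,B$ as in Theorem 2.6. Define endomorphisms of $F:=l_1(N,A)$ by
$$
q\de_j:=\sum_kf_k(x_j)\de_k,\qquad b\de_j:=\sum_k\frac{B_{jk}}{K_{jk}}f_k(x_j)\de_k,
$$
where $0/0:=0$. Both have norm at most $\lm$. The morphism $q$ is idempotent, and $x\mapsto(f_i(x))_i$ maps $P$ isomorphically onto $qF$, so that $\dist(P,qF)\le\lm$.

The $j$-th coordinates of $q\de_i$ and $b\de_i$ have norm at most $\lm K_{ij}$, while $\|(q-b)\de_j\|\le\lm\sum_k(K_{jk}-B_{jk})$. By (2.6), both $(q-b)q$ and $(q-b)b$ have norm at most $1100\lm^2\e$. Thus $bq\approx q$ and $b^2\approx qb$. For $c:=b^2$ this gives
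$$
c^2\approx qbqb\approx qb\approx c,\qquad cq\approx q,\qquad qc\approx c.
$$
For small $\e_0$ the binomial series defines
$$
e:=\tfrac12\Big(\id+(2c-\id)\big(\id+4(c^2-c)\big)^{-1/2}\Big).
$$
Since $(2c-\id)^2=\id+4(c^2-c)$, this is an idempotent. It satisfies $e\approx c$ and is a limit of polynomials in $b$ without constant term.

We have $eq\approx q$ and $qe\approx e$. So the morphisms $e:qF\to eF$ and $q:eF\to qF$, which have norm at most $1+O(\e)$, have both compositions within $O(\e)$ of the identity. Hence they are isomorphisms, and $\dist(P,eF)\le1+O(\e)$.

The morphism $b$ preserves each $F_\al:=l_1(C_\al,A)$ and annihilates $\de_j$ for $j\notin\bigcup C_\al$. The same is then true of $e$. Therefore $eF$ is the $l_1$-sum of the modules $L_\al:=eF_\al$; we omit those equal to zero.

It remains to estimate $\nu(L_\al)$. On $F_\al$ write $b=\sum_{k\in C_\al}g_k(\cdot)\de_k$. Then
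$$
\|g_k\|=\sup_{j\in C_\al}\|g_k(\de_j)\|\le\lm\sup_{j\in C_\al}B_{jk}\le\lm K_{j_\al k},
$$
so $\sum_k\|g_k\|\le\lm$. The restriction of $ec$ to $L_\al$ is $\sum_kg_k(\cdot)\,eb\de_k$, with $eb\de_k\in L_\al$, and this series has cost at most $1+O(\e)$. As $ece\approx e$, the restriction is within $O(\e)$ of the identity. Apply Proposition 4.1. $\Box$

\medskip
Over the scalar field, taking traces shows that $\nu(L)\ge\dim L$. So for small $\e$ the summands above are one-dimensional. In this case the estimate can be sharpened by a truncation, which we adapt from~\cite[Prop.~2.1]{dl}.

\st{Corollary 4.3} {\it There are absolute constants $\e_1>0$ and $C_1$ such that every real or complex Banach space $P$ with a $(1+\e)$-basis, $0<\e\le\e_1$, satisfies
$$
\dist(P,l_1(M))\le1+2\e+C_1\e^2
$$
for some set $M$. In particular, this holds for the range of a projection of norm at most $1+\e$ in any $l_1(N)$.}

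\pf Theorem 4.2 gives an isomorphism $h=(h_\al):P\to l_1(M)$ with $\|h^{-1}\|\le1$ and $\|h\|\le1+\beta$, where $\beta=O(\e)$. Then $1\le\|h_\al\|\le1+\beta$. After rescaling the coordinates, $h$ is an isomorphism with $\|h_\al\|=1$ and $\|h\|\le1+\beta$.

Put $c:=\beta/(1-\beta)$. For scalars $|z|\le1$ let $\phi(z):=((1+c)|z|-c)_+\,z/|z|$, with $\phi(0):=0$. Then $|\phi(z)-z|\le c(1-|z|)$. For a unit vector $x$ we have $\sum_\al|\phi(h_\al x)|\le1$. Indeed, this is clear if at most one term is non-zero, and otherwise the sum is at most $(1+c)(1+\beta)-2c=1$. So, if $(x_j,f_j)$ is the given basis, the formula
$$
(Tx)_\al:=\sum_jf_j(x)\phi(h_\al x_j)
$$
defines an operator $T:P\to l_1(M)$ of norm at most $1+\e$.

Take a small $\gamma>0$ and unit vectors $y_\al$ with $h_\al y_\al\ge1-\gamma$. Let $Y:l_1(M)\to P$ be the contraction with $Y\de_\al=y_\al$. It is invertible, because $\|hY-\id\|\le\beta+2\gamma<1$. Next,
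$$
\sum_j|f_j(y_\al)|(1-|h_\al x_j|)\le1+\e-h_\al y_\al\le\e+\gamma.
$$
Hence $|(Ty_\al)_\al-1|\le\theta:=\gamma+c(\e+\gamma)$. Since $\|Ty_\al\|\le1+\e$, we get $\|TY-\id\|\le\e+2\theta$. Thus $T$ is invertible and $\|T^{-1}\|\le(1-\e-2\theta)^{-1}$. Letting $\gamma\to0$ gives $\dist(P,l_1(M))\le(1+\e)/(1-\e-2c\e)=1+2\e+O(\e^2)$.

Finally, the range of a projection $q$ in $l_1(N)$ has the $\|q\|$-basis $x_i:=q\de_i/\|q\de_i\|$, $f_i(x):=\|q\de_i\|x(i)$, indexed by those $i$ for which $q\de_i\ne0$. $\Box$

\st{Remark 4.4} For real finite-dimensional spaces the coefficient $2$ can also be obtained by feeding~\cite[Thm.~1.1]{dl} back into~\cite[Prop.~2.1]{dl}. What Theorem 4.2 adds in the scalar case is complex scalars and arbitrary dimension.

\section{Extremely projective Banach modules are $l_1$-sums of line modules}

For an extremely projective module, Theorem 4.2 provides a sequence of better and better decompositions. We show that it converges.

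\st{Definition 5.1} A {\it $\de$-decomposition} of a Banach module $P$ is a family of non-zero idempotent endomorphisms $e_\al$, with $e_\al e_\beta=0$ for $\al\ne\beta$, such that

(i) $x=\sum_\al e_\al x$ and $\sum_\al\|e_\al x\|\le(1+\de)\|x\|$ for all $x\in P$;

(ii) each $e_\al$ has a finite rank representation of cost at most $1+\de$.

\st{Proposition 5.2} {\it Let $(e_\al)$ and $(e'_\beta)$ be $\de$-decompositions of $P$, with $\de\le1/100$. Match $\al$ with $\beta$ if both $\|e'_\beta e_\al\|$ and $\|e_\al e'_\beta\|$ exceed $0.9$. This matching is a bijection. After identifying matched indices we have}
$$
\sum_\al\|e_\al x-e'_\al x\|\le9\de\|x\|\qquad(x\in P).
$$

\pf Put $\kappa:=(1+\de)^2$ and $\theta:=\kappa-1/\kappa\le4.01\de$. Let $a_{\al\beta}:=\|e'_\beta e_\al\|$ and $b_{\al\beta}:=\|e_\al e'_\beta\|$. If $e_\al=\sum_kg_k(\cdot)y_k$ as in (ii), then
$$
\sum_\beta a_{\al\beta}\le\sum_k\|g_k\|\sum_\beta\|e'_\beta y_k\|\le\kappa.
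$$
In the same way $\sum_\al b_{\al\beta}\le\kappa$. Hence no index has two matches.

From $e_\al x=\sum_\beta(e_\al e'_\beta)(e'_\beta e_\al)x$ and $\|e_\al\|\ge1$, and from the symmetric facts, we get
$$
\sum_\beta a_{\al\beta}b_{\al\beta}\ge1,\qquad\sum_\al a_{\al\beta}b_{\al\beta}\ge1.
$$
Fix $\al$. By the first inequality there is $\beta$ with $b_{\al\beta}\ge1/\kappa$. Then $\sum_{\al'\ne\al}b_{\al'\beta}\le\theta$, and the second inequality gives $1\le\kappa a_{\al\beta}+\kappa\theta$. So $a_{\al\beta}>0.9$, and $\beta$ matches $\al$. Symmetrically, every $\beta$ has a match $\al$ with $a_{\al\beta}\ge1/\kappa$.

Thus the matching is a bijection. After the identification $a_{\al\al}\ge1/\kappa$, so that $\sum_{\beta\ne\al}\|e'_\beta e_\al\|\le\theta$. Since $e_\al x-e'_\al x=\sum_{\beta\ne\al}(e'_\beta e_\al x-e'_\al e_\beta x)$, we conclude that
$$
\sum_\al\|e_\al x-e'_\al x\|\le2\sum_\al\sum_{\beta\ne\al}\|e'_\beta e_\al\|\,\|e_\al x\|\le2\theta(1+\de)\|x\|\le9\de\|x\|.\quad\Box
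$$

\st{Theorem 5.3} {\it A Banach module over a unital Banach algebra is extremely projective if and only if it is the $l_1$-sum of a family of submodules that are line modules. This family of submodules is unique.}

\pf An $l_1$-sum of line modules has a $\lm$-basis for each $\lm>1$, so it is extremely projective.

Conversely, let $P$ be extremely projective. By Proposition 2.2 and Theorem 4.2 it has a $\de$-decomposition for every $\de>0$. Choose one, $(e^n_\al)$, for each $\de=2^{-n}/100$. Applying Proposition 5.2 to consecutive decompositions, we index them all by one set $M$ in such a way that the morphisms
$$
W_n:P\to l_1(M,P),\qquad x\mapsto(e^n_\al x)_\al,
$$
form a Cauchy sequence in norm. Let $x\mapsto(e_\al x)_\al$ be the limit. The $e_\al$ are non-zero idempotents with zero mutual products, $x=\sum_\al e_\al x$, and $\sum_\al\|e_\al x\|\le\|x\|$. So $P$ is the $l_1$-sum of the modules $L_\al:=e_\al P$.

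The restrictions of $e_\al e^n_\al$ to $L_\al$ tend to the identity in norm and have representations of cost at most $1+2^{-n}$. Proposition 4.1 gives $\nu(L_\al)\le1$, and the opposite inequality holds for every non-zero module.

Two decompositions into line modules are $\de$-decompositions for all $\de>0$. Their matching does not depend on $\de$, so they coincide by Proposition 5.2. $\Box$

\medskip
Over the scalar field the line modules are one-dimensional, and we recover Grothendieck's theorem. We now find the line modules over a unital complex $C^*$-algebra $A$. Regard $A^n$ as the Hilbert module of rows, with inner product $xy^*$. We use three standard facts.

\smallskip
(a) For a pure state $\omega$ of $A$ there is a net of positive elements $a_\gamma$ of norm one such that $\|a_\gamma za_\gamma-\omega(z)a_\gamma^2\|\to0$ for all $z\in A$~\cite[Prop.~2.2]{aap}. In particular, $\|a_\gamma z\|^2\to\omega(zz^*)$.

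(b) An algebraically finitely generated Hilbert $A$-module is unitarily isomorphic to $A^np$ for a projection $p\in M_n(A)$~\cite[Ch.~15]{wo}.

(c) A von Neumann algebra is the direct sum of a finite and a properly infinite one. In a finite algebra the Murray--von Neumann order of projections is the order of their centre-valued traces. If $W$ is properly infinite, the unit of $M_n(W)$ is equivalent to ${\rm diag}(1,0,\dots,0)$~\cite[Ch.~V]{tak}.

\st{Theorem 5.4} {\it Up to isometric isomorphism, the line modules over a unital $C^*$-algebra $A$ are exactly the Hilbert modules $A^np$, where $p\in M_n(A)$ is a non-zero projection such that $\sum_i\tau(p_{ii})\le1$ for every tracial state $\tau$ of $A$.}

\smallskip
(If $A$ has no tracial states, the condition on $p$ is void.)

\pf Let $L$ be a line module and $\lm>1$. Write $\id_L=\sum_kt_kg_k(\cdot)y_k$, where $\|g_k\|=\|y_k\|=1$, $t_k>0$ and $\sum_kt_k\le\lm$. Put $\langle x,y\rangle_\lm:=\sum_kt_kg_k(x)g_k(y)^*$. For any contractive morphism $g:L\to A$ and any $a\in A$,
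$$
\|ag(x)\|\le\|ax\|\le\sum_kt_k\|ag_k(x)\|.
$$
By (a) and the Cauchy--Schwarz inequality, $\omega(g(x)g(x)^*)\le\lm\,\omega(\langle x,x\rangle_\lm)$ for all pure states $\omega$. Thus $g(x)g(x)^*\le\lm\langle x,x\rangle_\lm$. Using also $\|x\|\le\lm\max_k\|g_k(x)\|$, we obtain for $\lm,\mu>1$
$$
\langle x,x\rangle_\mu\le\lm\mu\langle x,x\rangle_\lm,\qquad\lm^{-3}\|x\|^2\le\|\langle x,x\rangle_\lm\|\le\lm\|x\|^2.
$$
So $\langle x,x\rangle_\lm$ converges in norm as $\lm\to1$. By polarization the limit is an $A$-valued inner product, and it induces the norm of $L$. By (b) we may take $L=A^np$.

Every morphism $A^np\to A$ has the form $x\mapsto xv^*$ with $v\in A^np$. So any representation $\id_L=\sum_kf_k(\cdot)y_k$ reads $p=\sum_kv_k^*y_k$, where $f_k(x)=xv_k^*$. For a tracial state $\tau$,
$$
\sum_i\tau(p_{ii})=\sum_k\tau(y_kv_k^*)=\sum_k\tau(f_k(y_k))\le\sum_k\|f_k\|\|y_k\|.
$$
The infimum of the right-hand side is $1$.

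Conversely, let $p$ satisfy the trace condition, and let $W:=A^{**}$. The centre-valued trace of the finite part of $W$, followed by a state of the centre, gives a tracial state of $A$. Hence (c) shows that $p\precsim{\rm diag}(1,0,\dots,0)$ in $M_n(W)$. That is, $p=v^*v$ for a row $v\in W^np$. By Kaplansky's density theorem, $v$ is the strong limit of a net $v_\gamma$ in the unit ball of $A^np$. Then $v_\gamma^*v_\gamma\to p$ weakly in $M_n(A)$. By Mazur's theorem, for each $\theta\in(0,1)$ some convex combination $\sum_kt_kv_k^*v_k$ is within $\theta$ of $p$. The endomorphism $x\mapsto\sum_kt_k(xv_k^*)v_k$ of $A^np$ is within $\theta$ of the identity and has cost at most $1$. By Proposition 4.1, $\nu(A^np)=1$. $\Box$

\st{Example 5.5} For $A=C(X)$ the condition says that $p$ has rank at most one at every point. So the line modules are the modules of sections of Hermitian line bundles over non-empty clopen subsets of $X$.

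Take $X=S^2$, and let $L$ correspond to the Hopf bundle. Then $L$ is extremely projective. There is no module map of $L$ onto $A$, for it would have the form $x\mapsto xv^*$ with a nowhere vanishing section $v$. On the other hand, all metrically projective $A$-modules are free, by Corollary 3.3. So $L$ is not algebraically isomorphic to any of them. The example also shows that the summands in Theorem 4.2 cannot always be taken of the form $Ap$.

\section{Extreme projectivity without completeness}

The algebra is still complete, but the modules need not be. We must decide which dense submodules of an $l_1$-sum of line modules are extremely projective. We start with the countable case. The back-and-forth argument is a module version of the one known for dense subspaces of countable dimension; cf.\ Grivaux~\cite{gri}.

\st{Definition 6.1} A submodule $D$ of a Banach module $Y$ is {\it tame} if there are finite rank endomorphisms $s_n=\sum_kg_{nk}(\cdot)y_{nk}$ of $Y$, with $y_{nk}\in D$, such that $s_ny\to y$ for all $y\in Y$, and $s_ny=y$ eventually for each $y\in D$.

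\medskip
A tame submodule is dense and is generated by the countable set $\{y_{nk}\}$. Automorphisms of $Y$ preserve tameness.

\st{Proposition 6.2} {\it If $D$ and $D'$ are tame in $Y$ and $0<\theta<1$, then $TD=D'$ for an automorphism $T$ of $Y$ with $\|T-\id\|\le\theta$.}

\pf Let $Z\subseteq D\cap D'$ be finite and $z\in D$. We claim that there are automorphisms $V$, arbitrarily close to $\id$, which fix $Z$ pointwise and take $z$ into $D'$. Indeed, let $s_n$ and $s'_m$ correspond to $D$ and $D'$. Choose $n$ so that $s_n$ fixes $Z\cup\{z\}$, and put $V:=\id+(s'_m-\id)s_n$. Since $s_n$ has finite rank, $\|V-\id\|\to0$ as $m\to\infty$. For large $m$ the morphism $V$ fixes $Z$, and $Vz=s'_mz\in D'$.

Now construct automorphisms $T_n$ and increasing finite sets $Z_n\subseteq D$, beginning with $T_0=\id$ and $Z_0=\emptyset$, so that
$$
T_nZ_n\subseteq D',\qquad T_{n+1}=T_n\mbox{ on }Z_n,\qquad\|T_{n+1}-T_n\|\le2^{-n-1}\theta.
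$$
At an even step take the next generator $z$ of $D$. Apply the claim to $T_nD$, $D'$, the set $T_nZ_n$ and the vector $T_nz$. Put $T_{n+1}:=VT_n$ and add $z$ to $Z_n$. At an odd step take the next generator $z'$ of $D'$. The claim, with the two submodules interchanged, gives $V$ fixing $T_nZ_n$ with $Vz'\in T_nD$. Put $T_{n+1}:=V^{-1}T_n$ and add $T_n^{-1}Vz'$ to $Z_n$.

The limit $T$ maps all generators of $D$ into $D'$, and $TD$ contains all generators of $D'$. $\Box$

\medskip
To pass to arbitrary cardinalities we use a filtration with countable steps, as in Kaplansky's theorem on projective modules~\cite{kap}. The $l_1$-norm keeps the errors from accumulating.

\st{Proposition 6.3} {\it Let $X=\bigoplus_1\{L_\al;\al\in M\}$, where the $L_\al$ are Banach modules with $\nu(L_\al)<\infty$, and let $X^0$ be their algebraic sum. Let $P$ be a dense submodule of $X$ with a point-finite $\lm$-basis for some $\lm$. Then for each $\theta\in(0,1)$ there is an automorphism $T$ of $X$ with $\|T-\id\|\le\theta$ and $TX^0=P$.}

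\pf Extend the basis $(x_j,f_j)_{j\in N}$ to $X$. For $M'\subseteq M$ let $X(M')$ be the completed sum of the $L_\al$, $\al\in M'$. Call a pair $M'\subseteq M$, $N'\subseteq N$ {\it closed} if $x_j\in X(M')$ for $j\in N'$, and $f_j$ vanishes on $X(M')$ for $j\notin N'$. Unions of closed pairs are closed.

Each $x_j$ has countable support in $M$. Each $L_\al$ is finitely generated, so only countably many $f_j$ are non-zero on it. Using these two facts alternately, we place any element of $M$ or $N$ in a countable closed pair. Hence there is an increasing transfinite chain of closed pairs $(M_\xi,N_\xi)$ from $(\emptyset,\emptyset)$ to $(M,N)$, with countable increments and with unions at limit ordinals.

Put $P_\xi:=P\cap X(M_\xi)$. The basis expansion shows that $P_\xi$ is algebraically generated by the $x_j$, $j\in N_\xi$, and is dense in $X(M_\xi)$. In particular, at a limit ordinal $P_\xi$ is the union of its predecessors.

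Fix $\xi$, and let $\pi$ be the coordinate projection onto $Y:=X(M_{\xi+1}\setminus M_\xi)$. The submodule $D:=X^0\cap Y$ is tame in $Y$, since projections onto finite subsums have finite rank. The submodule $D':=\pi P_{\xi+1}$ is tame too. Indeed,
$$
y=\sum_{j\in N_{\xi+1}\setminus N_\xi}f_j(y)\,\pi x_j\qquad(y\in Y),
$$
and for $y=\pi x$ with $x\in P_{\xi+1}$ the coefficients equal $f_j(x)$, so that the series is finite. Proposition 6.2 gives an automorphism $T_\xi$ of $Y$ with $T_\xi D=D'$ and $\|T_\xi-\id\|\le\theta/2$.

For $\al\in M_{\xi+1}\setminus M_\xi$ write $\id_{L_\al}=\sum_kg_k(\cdot)y_k$, a finite sum, and choose $z_k\in P_{\xi+1}$ with $\pi z_k=T_\xi y_k$. We have $z_k-\pi z_k\in X(M_\xi)$. By subtracting elements of $P_\xi$ from the $z_k$ we can therefore arrange that $\sum_k\|g_k\|\|z_k-\pi z_k\|\le\theta/2$. Define $T$ on $L_\al$ as $\sum_kg_k(\cdot)z_k$. On $L_\al$ we then have $\pi T=T_\xi$ and $\|T-\id\|\le\theta$, and $TL_\al\subseteq P_{\xi+1}$.

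Doing this for all $\xi$ and $\al$ defines $T$ on $X$, with $\|T-\id\|\le\theta$ and $TX^0\subseteq P$. If $x\in P_{\xi+1}$, then $\pi x=T_\xi y$ for some $y\in D$, and so $x-Ty\in P_\xi$. By transfinite induction every $P_\xi$ lies in $TX^0$. $\Box$

\st{Theorem 6.4} {\it For a normed module $P$ over a unital Banach algebra the following are equivalent:

(i) $P$ is extremely projective;

(ii) $\overline P$ is an $l_1$-sum of line modules, and $P$ has a point-finite $\lm$-basis for some $\lm$;

(iii) $\dist\big(P,\bigoplus_1^0\{L_\al;\al\in M\}\big)=1$ for some family of line modules $L_\al$.}

\pf If (i) holds, $P$ has a point-finite $\lm$-basis for each $\lm>1$. These extend to $\overline P$, and Theorem 5.3 gives (ii). Proposition 6.3 shows that (ii) implies (iii). Under (iii) the sum has a point-finite $\lm$-basis for each $\lm>1$. Then so does $P$, and (i) follows from Proposition 2.2. $\Box$

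\st{Corollary 6.5} {\it A normed space $E$ is extremely projective if and only if $\dist(E,l_1^0(M))=1$ for some set $M$. The separable infinite-dimensional spaces with this property are, up to isometry, exactly the dense subspaces of $l_1$ of countable linear dimension.}

\pf The first assertion is the scalar case of Theorem 6.4. That theorem also gives the necessity in the second assertion, which was already observed in~\cite[Prop.~2.3 and~2.4]{seq}.

Let $E$ be dense in $l_1$ and the union of an increasing sequence of finite-dimensional spaces $E_n$. Let $u_n$ be a bounded projection of $l_1$ onto $E_n$, and let $\pi_m$ be the projection onto the first $m$ coordinates. Choose $m\ge n$ with $\|(\id-\pi_m)u_n\|<1/n$. By density there is a finite rank operator $v_n$ with range in $E$ such that $\|v_n-\pi_m\|<1/n$ and $\|(\id-v_n)u_n\|<1/n$. The operators $s_n:=v_n+(\id-v_n)u_n$ have range in $E$, fix $E_n$, and tend pointwise to $\id$. So $E$ is tame, and $\dist(E,l_1^0(\mathbb N))=1$ by Proposition 6.2. $\Box$

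\st{Example 6.6} Let $E\subset l_1$ be spanned by $l_1^0(\mathbb N)$ and the sequence $(2^{-n})$. By Corollary 6.5, $E$ is extremely projective. A unit vector of $E$ with two non-zero coordinates is not an extreme point of the unit ball, since mass can be moved between these coordinates in both directions. So the extreme points span only $l_1^0(\mathbb N)\ne E$. But every $l_1^0(M)$ is spanned by the extreme points of its unit ball. Thus $E$ is isometric to no $l_1^0(M)$, and the question of~\cite[Remark~3.6]{hel} has a negative answer.

\end{document}
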